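\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Effective Field Theory and the Most General $S$-Matrix}

\vspace{24pt}
{\bf Abstract}
\end{center}
\noindent
The use of effective field theories rests on Weinberg's ``folk theorem,'' according to which the most general Lagrangian yields the most general $S$-matrix allowed by general principles. I prove a precise version of this statement, for any finite set of stable massive particles of any spin in four dimensions. An $S$-matrix is the sum of a norm-convergent renormalized perturbation series of a local Lagrangian if and only if it is unitary, satisfies cluster decomposition, and has Poincar\'e, CPT, and the assumed internal symmetries. A corresponding result holds in each order for an $S$-matrix given as a formal power series. The hypotheses refer only to physical amplitudes, and analyticity is not among them. Massless particles are not covered.

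\vspace{24pt}

In his 2009 account of effective field theory,\footnote{S. Weinberg, ``Effective Field Theory, Past and Future,'' arXiv:0908.1964.} Weinberg justifies loop calculations with effective Lagrangians by a statement that he had offered without proof thirty years earlier.\footnote{S. Weinberg, Physica A96, 327 (1979).} It says that a Lagrangian in which every term permitted by the symmetries is present can produce any $S$-matrix that respects these symmetries, along with unitarity, analyticity, and cluster decomposition. My purpose here is to prove a theorem of this kind, to all orders and for any number of external particles. I will first recall what has been shown before, and then state the result. The proof will occupy most of the paper. At the end I will give some examples, and say what has not been proved.

The oldest results in this direction start from causality off the mass shell. If an $S$-matrix is given for arbitrary spacetime-dependent couplings and satisfies Bogoliubov's causality condition, or if one is given the Green's functions of a local field, then each order of perturbation theory is fixed by the lower orders up to local terms.\footnote{H. Epstein and V. Glaser, Ann. Inst. H. Poincar\'e A19, 211 (1973); O. Steinmann, {\em Perturbation Expansions in Axiomatic Field Theory} (Springer, Berlin, 1971).} Leutwyler's derivation of the chiral Lagrangian likewise starts from Green's functions of local currents.\footnote{H. Leutwyler, Ann. Phys. 235, 165 (1994).} Ball and Thorne established the unitarity and causality of general effective scalar theories, and discussed the converse as ``Weinberg's conjecture.''\footnote{R. D. Ball and R. S. Thorne, Ann. Phys. 236, 117 (1994), hep-th/9310042, Section 5.4.} Working on the mass shell, Stern and his collaborators reconstructed the pion--pion amplitude through two loops from dispersion relations.\footnote{J. Stern, H. Sazdjian, and N. H. Fuchs, Phys. Rev. D47, 3814 (1993); M. Knecht, B. Moussallam, J. Stern, and N. H. Fuchs, Nucl. Phys. B457, 513 (1995).} That method is hard to carry to all orders, because unitarity brings in amplitudes with more and more legs, whose analytic properties are not known. Weinberg himself later argued that analyticity should be dropped from the list of principles, while noting that he had no general theorem, even in perturbation theory.\footnote{S. Weinberg, ``What is Quantum Field Theory, and What Did We Think It Is?,'' hep-th/9702027.}

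There has also been work on the inverse problem, of finding fields with a prescribed $S$-matrix. It has been solved for a class of factorizing $S$-matrices in two dimensions,\footnote{G. Lechner, Commun. Math. Phys. 277, 821 (2008).} and with fields that are only weakly local.\footnote{H. Baumg\"artel and M. Wollenberg, Commun. Math. Phys. 94, 331 (1984).} Closest to the present paper is the work of Albeverio and Gottschalk,\footnote{S. Albeverio and H. Gottschalk, Commun. Math. Phys. 216, 491 (2001), math-ph/0501031, Section 5.} who approximated real continuous amplitudes at bounded energy by polynomials, and realized these with local fields in a space of indefinite metric. They left open whether their $S$-matrices can be unitary. I will use their idea of polynomial approximation, but within ordinary renormalized perturbation theory, where the metric is positive and unitarity holds in every order. The main new task is to control the graphs with many vertices, including their singularities in the physical region.

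We consider a finite number of species of particles, with arbitrary spins and with positive masses, the smallest of which is $m$. Antiparticles are included, and the connection of spin and statistics is the usual one. There is a compact group $G$ of internal symmetries. The particles are stable, in the sense that each is lighter than any set of two or more particles into which $G$ and rotational invariance would let it decay. For an operator $X$ on the Fock space that conserves energy, $\|X\|_E$ will denote its norm on states of energy at most $E$. With $\Theta$ the antiunitary CPT operator of the free particles, define
\begin{equation}
\widetilde X\equiv\Theta X^\dagger\Theta^{-1}\;.
\end{equation}
This operation is linear, reverses products, and preserves norms and normal ordering. I will call $X$ {\em invariant} if it commutes with $G$ and with the connected Poincar\'e group, and satisfies $\widetilde X=X$.

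Cluster decomposition is the requirement that
\begin{equation}
S=\;:\exp S^c:\;,\label{cluster}
\end{equation}
where the colons denote normal ordering, and the connected part $S^c$ contains no delta function other than that of overall four-momentum conservation.\footnote{E. H. Wichmann and J. H. Crichton, Phys. Rev. 132, 2788 (1963).} We need to make the last clause precise, in a way that allows the poles and branch points produced by rescattering.

Expand an operator that conserves four-momentum in normal products of creation and annihilation operators. The coefficient of a term that destroys one list of particles (a {\em channel}) and creates another is the kernel of an operator between the wave functions of these channels. It breaks up into operators $C(P)$, one for each total four-momentum $P$. For a channel with at least two particles, the wave functions with different $P$ can be put in a single Hilbert space. To do this we boost to the rest frame, scale all momenta by a common factor so that $\sum_l\vec p_l^{\;2}=1$, and absorb the square root of the Jacobian in the wave function. The action of rotations, $G$, and $\Theta$ on this space does not depend on the invariant mass $W$ of $P$.

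I will call an operator {\em regular} if each of its terms destroys at least two particles and creates at least two, and if each $C(P)$ is compact, is continuous in $P$ in the operator norm, and vanishes at the threshold of the reaction. (Below threshold we set $C(P)=0$.) Compactness means that $C(P)$ is negligible in high partial waves, where particles pass far from one another, and it is violated by extra delta functions.\footnote{The use of compactness as the mark of connectedness goes back to work on the many-body problem; see S. Weinberg, Phys. Rev. 133, B232 (1964).} An operator {\em clusters} if it has the form (\ref{cluster}) with $S^c$ regular. It is {\em admissible} if it is unitary and invariant, and clusters. For formal power series that start with the unit operator, these conditions are understood order by order.

Two remarks will be used repeatedly. First, a state of energy $E$ has at most $E/m$ particles. Hence an operator and its kernels determine each other by finite linear formulas, and $\|X\|_E$ is equivalent to the largest norm of the $C(P)$ with $P^0\leq E$. For the same reason $S$ and $S^c$ are continuous polynomial functions of each other below any energy.

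Second, an operator is regular if and only if it is a limit, in each norm $\|\ \|_E$, of {\em smooth} operators. By this I mean finite sums of terms with at least two incoming and two outgoing particles, whose kernels are $\delta^4(P'-P)$ times infinitely differentiable functions of compact support. Indeed, for such a kernel $C(P)$ is a Hilbert--Schmidt operator, continuous in $P$, which vanishes with the phase space at threshold, and regularity survives uniform limits. Conversely, a continuous family of compact operators that vanishes at threshold is a uniform limit of finite sums $\sum_i f_i(P)|\phi_i'\rangle\langle\phi_i|$, with $\phi_i$ and $\phi_i'$ smooth functions on the spheres, and $f_i$ smooth and zero near threshold.

By a {\em local interaction} I mean a Hermitian, $G$-invariant Lorentz scalar, formed as a finite sum of normal products of the free fields of these particles and their derivatives at one point. A {\em local Lagrangian} is specified by a power series ${\cal L}$ in one or two parameters, without constant term, whose coefficients are local interactions. We fix any renormalization prescription that respects unitarity and the symmetries, and include in ${\cal L}$ the counterterms that keep the masses at their given values. The renormalized Feynman rules then give a formal power series $S_{\cal L}$. I take from standard renormalization theory that $S_{\cal L}$ is unitary and invariant, and that it is the overlap of the in and out states built by the interacting fields on the perturbative ground state.\footnote{Epstein and Glaser, footnote 3, and in {\em Renormalization Theory}, ed. G. Velo and A. S. Wightman (Reidel, Dordrecht, 1976). For the construction of in and out states, see R. Haag, Phys. Rev. 112, 669 (1958); D. Ruelle, Helv. Phys. Acta 35, 147 (1962); K. Hepp, Commun. Math. Phys. 1, 95 (1965).}

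The theorem can now be stated.
\begin{quote}
{\em (I) Let $S(\lambda)=1+\sum_k\lambda^kS_k$ be any admissible formal series. There is a local Lagrangian ${\cal L}=\sum_{k\geq1,\,j\geq0}\lambda^k\mu^j{\cal L}_{kj}$, with $S_{\cal L}=1+\sum\lambda^k\mu^jS_{kj}$, such that for every $k$
\begin{equation}
S_k=\sum_{j=0}^\infty S_{kj}\;,\label{main}
\end{equation}
the sum converging absolutely in every norm $\|\ \|_E$. For any given $K$ and $E$ we can also arrange that the finitely many terms ${\cal L}_{10},\dots,{\cal L}_{K0}$ by themselves reproduce $S_1,\dots,S_K$ to any desired accuracy in $\|\ \|_E$.}

{\em (II) Let $S$ be any admissible operator, not assumed to have any expansion. There is a local Lagrangian ${\cal L}=\sum_k\lambda^k{\cal L}_k$ whose perturbation series converges absolutely, for all $\lambda$ and in every norm $\|\ \|_E$, and has the sum $S$ at $\lambda=1$.}

{\em (III) Conversely, any series or operator obtained from a local Lagrangian in one of these ways is admissible.}
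\end{quote}
The parameter $\mu$ in (I) only labels finite groups among the infinitely many terms of each order in $\lambda$, and is set equal to one at the end.

The idea of the proof is that in each order the graphs built from lower-order vertices leave a discrepancy which is regular, and which can therefore be nearly cancelled by a new local vertex. So we need to know that connected graphs are regular. Let us first consider graphs with idealized vertices.

A {\em vertex} $V$ will be an operator that replaces a specified set of two or more particles by a new set of two or more, leaving the others alone. Its kernel is $\delta^3(\vec P'-\vec P)\,v(p',p)$, with $v$ infinitely differentiable and of compact support. (Spin indices, symmetrization, and fermionic signs affect only constants, and will be suppressed.) Write $V(t)=e^{iH_0t}Ve^{-iH_0t}$. A graph is a product of $r$ vertices in a definite order, with a line for each particle that is emitted by one vertex and absorbed by another. Take a Schwartz function $h$ with $|h|\leq h(0)=1$, whose Fourier transform is supported in $[-1,1]$. For $0<\epsilon\leq1$ consider
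\begin{equation}
I_\epsilon=\int_{t_1>\cdots>t_r}dt_1\cdots dt_r\;\prod_a h(\epsilon t_a)V_a(t_a)\;,\label{graph}
\end{equation}
where the order of the operators need not be that of the times. I will show that {\em for a connected graph, $I_\epsilon$ is uniformly bounded, and converges weakly as $\epsilon\to0$ to a regular operator.}

We need two estimates. In them and in what follows, $c$ stands for various constants. For any vertex,
\begin{equation}
\int dt\,\big|\langle\Phi|V(t)|\Psi\rangle\big|\leq c\,\|\Phi\|\,\|\Psi\|\;,\label{est1}
\end{equation}
and if $V_a$ absorbs at least one particle emitted by $V_b$, then
\begin{equation}
\int dt\,\big|\langle\Phi|V_a(t+\tau)V_b(t)|\Psi\rangle\big|\leq c\,(1+|\tau|)^{-3/2}\,\|\Phi\|\,\|\Psi\|\;.\label{est2}
\end{equation}
These are versions, for relativistic particles that can be created and destroyed, of estimates known in potential scattering.\footnote{T. Kato, Math. Ann. 162, 258 (1966); R. J. Iorio and M. O'Carroll, Commun. Math. Phys. 27, 137 (1972).} To derive them, let $\zeta(\vec p)$ be a real smooth function of compact support, equal to one for all momenta that occur in the vertices, and define
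\begin{equation}
(B_y\Psi)(\vec P)=\int\prod_{l=1}^n\Big[d^3p_l\,\zeta(\vec p_l)\,e^{i\vec p_l\cdot\vec y_l}\Big]\,\delta^3\Big(\vec P-\sum_l\vec p_l\Big)\,\Psi(\vec p_1,\dots,\vec p_n)\;.\label{B}
\end{equation}
As a function of the position $\vec x$ conjugate to $\vec P$, this is proportional to the overlap of $\Psi$ with a product of wave packets centered at the points $\vec x+\vec y_l$. Fourier transformation of $v$ gives
\begin{equation}
V=\int dy'\,dy\;\hat v(y',y)\,B_{y'}^\dagger B_y\;,\label{fact}
\end{equation}
with $\hat v$ integrable, so it is enough to have bounds that are uniform in $y$ and $y'$. By the Schwarz inequality, $B_y$ is bounded for every $n\geq1$. By Plancherel's theorem in $t$ and the Schwarz inequality,
\begin{equation}
\int dt\,\|B_ye^{-iH_0t}\Psi\|^2\leq2\pi\|\Psi\|^2\,\sup_P\int\prod_l\Big[d^3p_l\,\zeta^2(\vec p_l)\Big]\,\delta^4\Big(P-\sum_lp_l\Big)\;.\label{kato}
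\end{equation}
The phase space on the right is bounded for $n\geq2$, and spectator particles make no difference. Applying (\ref{kato}) to both factors in (\ref{fact}) gives (\ref{est1}).

In the same way, (\ref{est2}) follows if the middle factor $B_ae^{-iH_0\tau}B_b^\dagger$ has norm at most $c(1+|\tau|)^{-3/2}$, where $B_b^\dagger$ is the emitting half of $V_b$ and $B_a$ is the absorbing half of $V_a$. The lines that join the two vertices supply a factor $D_\tau(\vec x_a-\vec x_b)$, with Fourier transform
\begin{equation}
\hat D_\tau(\vec Q)=\int\prod_l\Big[d^3q_l\,\zeta^2(\vec q_l)\,e^{i\vec q_l\cdot\vec z_l-i\tau E_l(\vec q_l)}\Big]\,\delta^3\Big(\vec Q-\sum_l\vec q_l\Big)\;,
\end{equation}
where the $\vec z_l$ are differences of the $\vec y$'s. Because the masses are positive, the matrix of second derivatives of each energy $E_l(\vec q)$ is positive-definite. There are two cases.

If there are two or more such lines, we eliminate $\vec q_2$ with the delta function and apply the method of stationary phase to $\vec q_1$. This gives $|\hat D_\tau|\leq c(1+|\tau|)^{-3/2}$, uniformly in $\vec Q$ and the $\vec z_l$, and so bounds the norm of convolution with $D_\tau$. The remaining lines just attach normalizable wave packets at $\vec x_b$ before the convolution, or project on them at $\vec x_a$ after it, and these operations are bounded.

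If there is only one such line, stationary phase gives instead $|D_\tau(\vec x)|\leq c(1+|\tau|)^{-3/2}$. But now $V_a$ must absorb at least one other particle, and $V_b$ must emit at least one other. The matrix element of the middle factor between states $F'$ and $F$ is then
\begin{equation}
\int d^3x_a\,d^3x_b\;D_\tau(\vec x_a-\vec x_b)\,\big\langle f'(\vec x_a,\vec x_b)\big|f(\vec x_a,\vec x_b)\big\rangle\;,
\end{equation}
with the scalar product taken over spectators. Here $f$ is obtained from the freely evolved $F$ by applying an operator (\ref{B}) to the other particles absorbed at $\vec x_a$, and $f'$ is obtained likewise from $F'$, using the other particles emitted at $\vec x_b$. Thus $\|f\|\leq c\|F\|$ and $\|f'\|\leq c\|F'\|$, and the Schwarz inequality completes the proof of (\ref{est2}).

These estimates do not make (\ref{graph}) absolutely convergent in norm, so we divide up the region of integration. Write the step function as $\theta(\tau)=\sum_{n\geq0}\theta_n(\tau)$, where $\theta_0$ is bounded and supported in $[0,2]$, while for $n\geq1$ we have $\theta_n(\tau)=\vartheta(2^{-n}\tau)$, with $\vartheta$ smooth and supported in $[1/2,2]$. The Fourier transform $\hat\theta_0$ is bounded, and $\int|\hat\theta_n(\omega)|d\omega$ is the same finite number for all $n\geq1$. Using this for each gap $t_l-t_{l+1}$ splits $I_\epsilon$ into pieces labeled $n_1,\dots,n_{r-1}$.

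Consider a piece in which the largest label is $n_s=n\geq1$. The lines give the vertices a partial order. Vertices that are unrelated in this order act on different particles, so the product may be written in any order compatible with it. Call two related vertices {\em neighbors} if no vertex lies between them. Neighbors are joined by a line, and the two ends of any line are linked by a chain of neighbors. Since the graph is connected, there must be neighbors $a$ and $b$ with $a\leq s<b$. We can make them adjacent in the product, by letting all other predecessors of the later-acting one act first.

On the support of our piece, $t_a-t_b\geq2^{n-1}$. Impose this as a separate restriction, and then write each $\theta_{n_l}(t_l-t_{l+1})$ as a Fourier integral over a frequency $\omega_l$. (This is justified by Parseval's formula, since the factors $h$ make the integrand decrease rapidly.) The time integrals now factorize. By (\ref{est2}), the pair $a,b$ gives an operator with norm at most
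\begin{equation}
c\int_{2^{n-1}}^\infty\tau^{-3/2}\,d\tau\leq c\,2^{-n/2}\;.\label{gain}
\end{equation}
Every other vertex $l$ gives a factor
\begin{equation}
\int dt\;h(\epsilon t)\,e^{i(\omega_l-\omega_{l-1})t}\,V_l(t)\;,\qquad\omega_0\equiv\omega_r\equiv0\;.
\end{equation}
This is bounded by (\ref{est1}), and it vanishes unless $|\omega_l-\omega_{l-1}|\leq\Lambda+1$, where $\Lambda$ is the largest energy transfer at any vertex. Hence $\omega_l$ is bounded for $l<a$ and for $l\geq b$, while $\omega_l-\omega_s$ is bounded for $a\leq l<b$. At fixed $\omega_s$, each of the other frequencies thus runs over an interval of bounded length, on which the integral of $|\hat\theta_{n_l}|$ is bounded, whether or not $n_l=0$. The last integral, of $|\hat\theta_n(\omega_s)|$, is bounded too. So the whole piece has norm at most $c\,2^{-n/2}$. There are at most $(n+1)^{r-1}$ pieces with a given $n$, and therefore the sum of the pieces converges in norm, uniformly in $\epsilon$.

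Within any one piece, including the one with all $n_l=0$, the relative times are bounded. At fixed relative times a connected product of vertices is itself a vertex, since all but one of its delta functions can be used to fix the momenta on a spanning tree, leaving integrals of smooth functions over compact sets. By (\ref{est1}) and dominated convergence, each piece is uniformly bounded and tends weakly to a smooth operator, the integral over the common time supplying the energy delta function. The limit of $I_\epsilon$ is then a norm-convergent sum of smooth operators, and so is regular, as was to be shown.

This has some immediate consequences. A smooth operator is a sum of integrals $\int dt\,V(t)$, and by (\ref{kato}) each of these is the strong limit of $\int dt\,h(\epsilon t)V(t)$. Summing (\ref{graph}) over the orderings of the times, we see that every connected term in the Wick expansion of a product of smooth operators is regular. Such a term depends continuously on each factor, so the same holds for products of regular operators.

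Now, when clustering operators are multiplied, Wick's theorem puts the product in the form (\ref{cluster}), with a connected part given by the connected graphs formed from the connected parts of the factors. Only finitely many of these act below any energy. Hence {\em products of clustering operators cluster}, as obviously do their adjoints and their CPT transforms. Similarly, {\em if $N$ is regular then $e^{iN}$ clusters.} Its connected part is $\sum_r i^r(N^r)_{\rm conn}/r!$, and this converges because below any energy it is a polynomial function of the exponential series. The same statements hold for formal series.

For formal series there is a converse: {\em if a formal series clusters, its logarithm has regular coefficients.} Suppose that this has been shown below some total order, and exponentiate the part of the logarithm below that order. We then have two clustering series that agree in all lower orders. In the order in question their difference is on the one hand the next term of the logarithm, and on the other hand, by (\ref{cluster}), the difference of their connected parts, which is regular.

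We can now turn to real Feynman graphs, and show that {\em $S_{\cal L}$ clusters for every local Lagrangian.} The point is to describe the renormalized theory by a Hamiltonian made of the idealized vertices considered above. For this I use a construction of Fredenhagen and Lindner.\footnote{K. Fredenhagen and F. Lindner, Commun. Math. Phys. 332, 895 (2014), arXiv:1306.6519, Section 3.}

Epstein and Glaser define the unitary series $S[g]=T\exp(i\int g{\cal L})$ for smooth $g$ of compact support, allowing also sources for other local operators. Each coefficient is a finite sum of normal products of free fields, multiplied by translation-invariant numerical distributions, and integrated with the test functions. Differentiating with respect to the source of a local operator $O$ and multiplying on the left by $-iS[g]^{-1}$ gives the interacting operator $O_g(f)$, smeared with a test function $f$. By their causality condition it depends only on the values of $g$ in the past light cone of the support of $f$, and a variation $\delta g$ made earlier than this support changes it by $i[O_g(f),{\cal L}_g(\delta g)]$.

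We may therefore take $g=\chi(x^0)$, where $\chi$ rises smoothly from zero at $x^0=-1$ to one for $x^0\geq0$. For $f$ supported at positive times, the $O_\chi(f)$ represent the fields of the theory with constant coupling. Translating $f$ forward in time by $t$ is the same as replacing $\chi(x^0)$ by $\chi(x^0+t)$ and then applying the free time translation. So time translations are generated by the commutator with
\begin{equation}
H=H_0+V\;,\qquad V=-\int d^4x\;\dot\chi(x^0)\,{\cal L}_\chi(x)\;.
\end{equation}

Apart from spin wave functions, the kernels of $O_\chi(f)$ are Fourier transforms of distributions of compact support, so they are smooth and polynomially bounded. By translation invariance, multiplying a kernel by the four-momentum transfer merely differentiates the test functions, which does not raise the degree of the bound. Hence in each order $V$ is a finite sum of normal products with kernels $\delta^3(\vec P'-\vec P)\,v$, where for any derivative $\partial$ of any order and any $q$,
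\begin{equation}
|\partial v|\leq c\,(1+{\cal E}+{\cal E}')^{d}\,(1+|{\cal E}'-{\cal E}|)^{-q}\;.\label{class}
\end{equation}
Here ${\cal E}$ and ${\cal E}'$ are the total energies destroyed and created, and $d$ does not depend on $q$. Operators of this class are closed under commutation, if we drop constants. This is because each term in a commutator is connected, and the energy of its internal lines is at most the external energy plus the energy transfer of one factor. For the same reason, commutation with these operators preserves the properties just noted of the kernels of the smeared fields.

Next we remove the unwanted parts of $V$ by a dressing transformation.\footnote{O. W. Greenberg and S. S. Schweber, Nuovo Cimento 8, 378 (1958); L. D. Faddeev, Dokl. Akad. Nauk SSSR 152, 573 (1963). The removal of large energy transfers follows S. D. G\l azek and K. G. Wilson, Phys. Rev. D48, 5863 (1993).} These parts are of two kinds. There are the terms that destroy fewer than two particles or create fewer than two, other than one-body terms between species of equal mass. And there are the parts of the remaining terms with large energy transfer, selected by a smooth even function of ${\cal E}'-{\cal E}$ that vanishes near zero and equals one for $|{\cal E}'-{\cal E}|\geq m$. Since $V$ commutes with $G$ and rotations, and the particles are massive and stable, in all of these parts $|{\cal E}'-{\cal E}|$ is at least a constant times $(1+{\cal E}+{\cal E}')^{-1}$.

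Let $Y$ be the unwanted part in the lowest order in which there is one. Dividing its kernels by ${\cal E}'-{\cal E}$ gives an anti-Hermitian operator $A$ of the class (\ref{class}), with $[A,H_0]=-Y$. Then $e^AHe^{-A}$, understood as a series of commutators, has no unwanted part in this order. We transform the fields in the same way, and continue order by order.

The resulting $H$ annihilates the Fock vacuum and takes one-particle states into one-particle states, so these are the true ground state and one-particle states. The remaining one-body terms vanish, because the mass counterterms make the one-particle energies equal to those of $H_0$. A field smeared so that it creates only one-particle states from the vacuum is now a creation operator, plus terms with smooth kernels that contain annihilation operators. When a product of such fields, following wave packets of distinct velocities, acts on the vacuum, the latter terms give only contractions between receding packets, which vanish faster than any power of the time. The in and out states are therefore the limits of $e^{iHt}e^{-iH_0t}\Psi$, and $S_{\cal L}$ is given by the Dyson series for the new $V$. This is so up to a unitary change of the one-particle basis, which is determined by the one-particle matrix elements of the fields. It is smooth in the momentum, and does not affect clustering.

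For smooth wave functions supported on distinct velocities, $V(t)\Psi$ decreases faster than any power of $t$. The Dyson integrals between such states then converge absolutely, and equal the limits of the same integrals with factors $h(\epsilon t_a)$. With these factors the Dyson series is the normal-ordered exponential of the sum of its connected graphs. Since the energy transfers are now bounded, a graph of given order acting below energy $E$ involves only bounded momenta, so its vertices may be given compact support. The connected graphs are then of the form (\ref{graph}), and their limits are regular. This proves that $S_{\cal L}$ clusters, and hence is admissible. The same argument shows that our definition of clustering is satisfied by any other Hamiltonian of the class (\ref{class}) with the same stable particles, whether or not it comes from a Lagrangian.

Part (III) of the theorem follows at once. Absolutely convergent series can be multiplied term by term, so the sums are unitary, and they are clearly invariant. Their connected parts are polynomial functions of these series, and so are norm-convergent sums of regular operators.

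The last tool we need is an approximation theorem. {\em If $C$ is regular, Hermitian, and invariant, then for any $E$ there is a local interaction $\Delta{\cal L}$, with at least four fields in each term, for which}
\begin{equation}
\Big\|\,C-\int d^4x\,\Delta{\cal L}(x)\Big\|_E\label{approx}
\end{equation}
{\em is as small as we like.} It may seem that crossing symmetry should prevent this, since one local vertex contributes to many reactions. But for massive particles the physical regions of these reactions do not touch, and a polynomial can be adjusted separately in each of them, subject only to CPT.

To see this for general spin, introduce for each species of spin $J$ (counting antiparticles as separate species) a free field $\psi$ of type $(J,0)$.\footnote{S. Weinberg, Phys. Rev. 133, B1318 (1964). The amplitudes $M$ used below, and their behavior under CPT, are discussed by H. P. Stapp, Phys. Rev. 125, 2139 (1962).} Its Fourier components $\psi(p)$ on the two sheets of the mass shell are related by smooth invertible matrices to the annihilation operators of the particle and the creation operators of its antiparticle. Thus $C$ is a sum over lists of species of terms
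\begin{equation}
\int\prod_{l=1}^n\frac{d^3p_l}{2E_l}\;\delta^4\Big(\sum_lp_l\Big)\,M(p_1,\dots,p_n):\psi_1(p_1)\cdots\psi_n(p_n):\;,\label{M}
\end{equation}
summed also over the patterns $\sigma$ of signs of the $p_l^0$, with at least two signs of each kind. The amplitude $M$ carries spinor indices, and is taken symmetric or antisymmetric according to the statistics. A covariant polynomial $M$, the same for all $\sigma$, gives the spacetime integral of a local scalar.

With the standard phases, $\widetilde{\psi(x)}=\psi(-x)$ for bosons and $\widetilde{\psi(x)}=i\psi(-x)$ for fermions. The factors of $i$ cancel the sign produced by reversing an even number of fermion fields in a normal product. So CPT invariance says just that
\begin{equation}
M(-p_1,\dots,-p_n)=M(p_1,\dots,p_n)\;.\label{cpt}
\end{equation}

Fix a list of species, and choose one pattern $\sigma$ from each pair $\pm\sigma$. Let $P$ be the sum of the momenta with positive sign in $\sigma$, and $W$ its invariant mass. By the density of smooth operators and the Weierstrass theorem, we can approximate this part of $C$ at $\vec P=0$, in norm and uniformly for $W\leq E$, by taking for $M$ a polynomial $Q(\vec p_1,\dots,\vec p_n)$. Averaging over rotations makes $Q$ covariant under $SU(2)$ without increasing the error. Now replace each $\vec p_l$ in $Q$ by
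\begin{equation}
\vec w_l=\frac{1}{W}\Big(P^0\,\vec p_l-p_l^0\,\vec P\pm i\,\vec P\times\vec p_l\Big)\;,
\end{equation}
with the sign chosen so that $\vec w_l$ is of type $(1,0)$. All the representations involved are holomorphic representations of $SL(2,\mathbb C)$, so covariance under $SU(2)$ implies that $Q(\vec w_1,\dots,\vec w_n)$ is Lorentz covariant. In the rest frame $\vec w_l=\vec p_l$, so the error is now the same in every frame. Next replace $1/W$ by a polynomial in $W^2$ that is close to it for $2m\leq W\leq E$. This gives a covariant polynomial $Q_\sigma(p)$ in the four-momenta. It is even under $p\to-p$, so by (\ref{cpt}) it approximates $C$ just as well in the pattern $-\sigma$.

The scalar product of $p_l$ and $p_{l'}$ has magnitude at least $m^2$, and its sign tells whether the signs of $p_l^0$ and $p_{l'}^0$ agree. Hence the physical regions with $W\leq E$ for different pairs $\pm\sigma$ have disjoint compact images in the space of scalar products. By the Weierstrass theorem there are polynomials $\pi_\sigma$ in the scalar products that are as close as we like to one on the image for $\pm\sigma$, and to zero on the others. Each $Q_\sigma$ is bounded in the rest frames of all these regions, so the single covariant polynomial
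\begin{equation}
\sum_{\rm pairs}\pi_\sigma(p)\,Q_\sigma(p)
\end{equation}
approximates $C$ in all patterns at once. We add these results for the finitely many lists that can react below energy $E$, average over $G$, and take the Hermitian part. The last two operations preserve locality, leave $C$ unchanged, and do not increase the error. The averaging also eliminates any one-particle decay, by our assumption of stability. This proves the statement about (\ref{approx}).

We are now ready for parts (I) and (II). In both cases I will first write the given $S$-matrix in the form $\widetilde U U$. In case (I) this is easy. The series $N(\lambda)=-i\log S(\lambda)$ has coefficients that are regular, Hermitian, and invariant, so we can take
\begin{equation}
U(\lambda)=e^{iN(\lambda)/2}\;,\qquad S(\lambda)=\widetilde U(\lambda)\,U(\lambda)\;.\label{U1}
\end{equation}

In case (II) the logarithm may not be continuous, as for instance when there are resonances, so we proceed upward in invariant mass by small steps. Suppose that $S=1$ on all states with $W\leq W_0$, as is true at the start for $W_0=2m$. Then $S^c$ vanishes for $W\leq W_0$. In a state with $W\leq W_0+m$, every proper subset of the particles has invariant mass at most $W_0$, so only the term in $S^c$ that involves all the particles can act. On this interval $S$ is therefore a norm-continuous family of unitary operators $S(W)$, differing from the unit operator by compact operators.

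Divide the interval into equal steps of length $\delta$, small enough that $\|S(W)-S(W')\|\leq1$ whenever $|W-W'|\leq\delta$. Using the principal branch of the logarithm, define an operator $N^{(1)}$ by the kernels
\begin{equation}
N^{(1)}(W)=-i\log S\big(\min(W,\,W_0+\delta)\big)\;.
\end{equation}
These are compact and continuous in $W$, and vanish in each channel at and below its threshold. So $N^{(1)}$ is regular, and it is Hermitian and invariant because $S$ is unitary and invariant. Hence
\begin{equation}
S'=e^{-iN^{(1)}/2}\,S\,e^{-iN^{(1)}/2}
\end{equation}
is admissible. For $W\leq W_0+m$ the operator $N^{(1)}$, too, acts only on all the particles together, so $S'=1$ for $W\leq W_0+\delta$. On the rest of the interval $S'(W)$ differs from $S(W)$ by constant unitary factors, so the same $\delta$ will serve for the next step. After finitely many steps we reach $W_0+m$, and can start on the next interval. In this way we get a sequence $N^{(1)},N^{(2)},\dots$, of which only finitely many act below any energy, such that
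\begin{equation}
U(\lambda)=\cdots\,e^{i\lambda N^{(2)}/2}\,e^{i\lambda N^{(1)}/2}\;,\qquad S=\widetilde U(1)\,U(1)\;.\label{U2}
\end{equation}
Below any energy this $U(\lambda)$ is an entire function of $\lambda$.

In either case, $U(\lambda)$ is a unitary clustering series that commutes with $G$ and the Poincar\'e group. For any local Lagrangian ${\cal L}=\sum\lambda^k\mu^j{\cal L}_{kj}$, define a formal series $X$ by
\begin{equation}
S_{\cal L}=\widetilde U(\lambda)\,e^{iX(\lambda,\mu)}\,U(\lambda)\;,\qquad X=\sum_{k\geq1,\,j\geq0}\lambda^k\mu^jX_{kj}\;.\label{X}
\end{equation}
The series $e^{iX}=\widetilde U^{-1}S_{\cal L}U^{-1}$ is a product of unitary clustering series, and its symmetric form makes it CPT invariant. So {\em every $X_{kj}$ is regular, Hermitian, and invariant.} If we add to ${\cal L}_{kj}$ a local interaction $\Delta{\cal L}$ with at least four fields in each term, then through total order $k+j$ it appears only in the graph with a single vertex. Its only effect through this order is
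\begin{equation}
X_{kj}\to X_{kj}+\int d^4x\,\Delta{\cal L}(x)\;.
\end{equation}

Now fix any $E_0>0$ and $\eta>0$, and choose the ${\cal L}_{kj}$ in order of increasing $k+j$. At each stage we first include the mass counterterm required by the earlier choices, and then apply the approximation theorem to $C=-(X_{k0}+\cdots+X_{kj})$. However large the loop graphs built from the earlier vertices may be, we can in this way arrange that
\begin{equation}
\big\|X_{k0}+X_{k1}+\cdots+X_{kj}\big\|_{E_0+(k+j)m}\leq\frac{\eta}{(k+j)!}\;.\label{choice}
\end{equation}
For any fixed $E$, it follows by subtraction that $\|X_{kj}\|_E\leq2\eta/(k+j-1)!$ for all but finitely many $k$ and $j$. So $X(\lambda,\mu)$ is an entire function of both variables in every norm $\|\ \|_E$, and letting $j\to\infty$ in (\ref{choice}) gives
\begin{equation}
X(\lambda,1)=0\;.
\end{equation}

In case (I), the coefficient of $\lambda^k$ in (\ref{X}) is a polynomial in the coefficients of the powers of $\lambda$ in $U$ and $X$. It is therefore entire in $\mu$, and by (\ref{U1}) it equals $S_k$ at $\mu=1$. This is Eq.~(\ref{main}). At $\mu=0$ it involves only ${\cal L}_{10},\dots,{\cal L}_{k0}$, and by (\ref{choice}) it approaches $S_k$ in $\|\ \|_{E_0}$ as $\eta\to0$, which is the second assertion of (I). In case (II) we set $\mu=\lambda$, so that each order of ${\cal L}$ still has finitely many terms. The right-hand side of (\ref{X}) is then entire in $\lambda$. Its Taylor series, which is the perturbation series $S_{\cal L}$, converges absolutely for all $\lambda$, and by (\ref{U2}) its sum at $\lambda=1$ is $S$. This completes the proof.

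Two examples, both for a single neutral spinless particle, show how the theorem differs from the folk version. First, take $S=e^{iN}$, where the only kernel of $N$ is $2\delta_0(W)$ times the projection on the two-particle $s$-wave, with $\delta_0$ any real continuous function that vanishes at threshold. This $S$ is admissible. So there is a local Lagrangian whose perturbation series converges to an $S$-matrix with this phase shift, which may be nowhere differentiable, and with no particle production at any energy. There is no conflict with the theorem that scattering implies production,\footnote{S. Aks, J. Math. Phys. 6, 516 (1965).} which assumes analyticity and crossing. These properties of individual orders need not survive the summation.

Second, take $S=e^{i\lambda N}$, where $N$ has the amplitude $1+iW^2/m^2$ for two particles to go to three, and its complex conjugate for the reverse process. This is unitary and Poincar\'e invariant, and clusters. But CPT invariance would require the two amplitudes to be equal, up to a constant phase that depends on the convention for $\Theta$, and they are not. So this $S$-matrix cannot even be approximated by those of local Lagrangians. Relativity, unitarity, and cluster decomposition of the $S$-matrix are thus not enough by themselves. Given the particle spectrum, CPT is the one consequence of analyticity that has to be kept.

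There are several things that I have not shown. The proof uses positive masses in the estimate (\ref{est2}), in the dressing transformation, and in the separation of physical regions. It applies to massive pions and nucleons with isospin symmetry, but not to exact Goldstone bosons, photons, or gravitons, and it does not address nonlinearly realized symmetries. Convergence in norm gives uniform convergence of partial-wave amplitudes and transition probabilities at bounded energy, but not pointwise convergence of amplitudes, and it says nothing about Green's functions off the mass shell. The Lagrangian is far from unique, and its terms are not grouped by their number of derivatives. In particular, I have not found a condition on physical amplitudes that would ensure that finitely many terms give each order exactly. That is presumably where analyticity belongs.

For massive particles, then, the assumption that an $S$-matrix is the sum of the perturbation series of some local Lagrangian adds nothing to unitarity, symmetry, and cluster decomposition. Any further prediction has to come from a restriction on the couplings. At low energy this is supplied by power counting, and at high energy it might be supplied by asymptotic safety. To discuss the latter possibility in these terms one would need a version of the theorem that includes gravitons, and this remains an open problem.

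\end{document}
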